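\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\bF}{\mathbb F}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\ri}{\mathrm i}
\newcommand{\rd}{\mathrm d}
\newcommand{\pa}{\partial}

\begin{document}

\title{Super-Cotton tensors and the higher spin linear-chiral duality for any number of supersymmetries in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The higher spin generalisation of the linear-chiral duality in three dimensions is known for $\cN\le2$. We extend it to arbitrary $\cN$ and to all conformally flat superspaces. The field strength may be a symmetric spinor, a scalar or an antisymmetric ${\rm SO}(\cN)$ tensor. In each case we give the linearised super-Cotton tensor in closed form. We prove that, locally, it is the general solution of its Bianchi identity and vanishes only on pure gauge prepotentials. The antisymmetric series provides unconstrained prepotentials and quadratic full superspace actions for conformal supergravity with $\cN\ge5$. For the spinor and scalar series we derive a product formula for the super-Cotton tensor in every conformally flat $(p,q)$ anti-de Sitter superspace.
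\end{abstract}

\section{Introduction}

Many dualities in three-dimensional (3D) field theory exchange a Bianchi identity with an equation of motion. The prototype with $\cN=2$ supersymmetry is the linear-chiral duality \cite{Siegel,LR}. Kuzenko \cite{K16} generalised it to higher spin gauge multiplets with $\cN=2,1,0$, for which the field strength is a linearised (super-)Cotton tensor.

We first recall the mechanism, since it shows what has to be proved. A prepotential $H$ has the gauge freedom $\delta H=G\zeta$. Its field strength $W=CH$ obeys a Bianchi identity $BW=0$, and the differential operator $G$ is the transpose of $B$. The action $\int\cL(CH)$ is replaced with
\begin{equation}\label{first}
S[\cW,\Psi]=\int\rd^{3|2\cN}z\,\big\{\cL(\cW)-(G\Psi)\cdot\cW\big\},
\end{equation}
where $\cW$ and $\Psi$ are unconstrained. Eliminating $\cW$ gives the dual model. The two models are equivalent provided that
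\begin{equation}\label{exact}
BW=0\ \Longrightarrow\ W=CH,\qquad\qquad CH=0\ \Longrightarrow\ H=G\zeta .
\end{equation}
The first implication ensures that varying $\Psi$ leads back to the original action. The second ensures that each solution of the original model has a dual.

Without supersymmetry, the higher spin Cotton tensors go back to \cite{PT}, and \eqref{exact} was proved in \cite{HHL,HLLMP}. The $\cN=2$ and $\cN=1$ tensors were found in \cite{KO} and \cite{K16}, and the first implication is stated for them in \cite{K16}.

The closest work for larger $\cN$ is by Buchbinder, Hutchings, Hutomo and Kuzenko \cite{BHHK}. They expressed the rank-$n$ super-Cotton tensor in Minkowski superspace through a transverse superprojector, which they worked out case by case for $\cN\le6$. They also obtained the linearised conformal supergravity actions for $\cN\le4$. Superprojectors contain $\Box^{-1}$, so they do not by themselves give the local statements \eqref{exact}. Moreover, for $\cN\ge5$ the super-Cotton tensor of conformal supergravity is an antisymmetric tensor $W^{IJKL}$ \cite{BKNT1}, which lies outside the rank-$n$ series.

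Conformally flat backgrounds were treated in \cite{KP19}. In anti-de Sitter (AdS) superspace, closed expressions of arbitrary rank in terms of the AdS covariant derivatives are, to our knowledge, available only for $\cN\le1$ \cite{KP21,HKP}.

Our aim is to remove these restrictions on $\cN$. Section 2 presents the field strengths for all $\cN$, including the antisymmetric series, states \eqref{exact} for them and derives the duality. The proof occupies section 3. In section 4 we compute the rank-$n$ super-Cotton tensor in $(p,q)$ AdS superspace for all $n$, $p$ and $q$. The super-Cotton tensors are linearised throughout, while the function $\cL$ may be nonlinear.

\section{$\cN$-extended duality}

Let $\cN\ge1$. We use $\varepsilon^{12}=-\varepsilon_{12}=1$, $\psi^\alpha=\varepsilon^{\alpha\beta}\psi_\beta$ and
\begin{equation}
\{D^I_\alpha,D^J_\beta\}=2\ri\,\delta^{IJ}\pa_{\alpha\beta},\qquad
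\Box=-\tfrac12\pa^{\alpha\beta}\pa_{\alpha\beta},\qquad
\Delta_I:=-\tfrac{\ri}{2}D^{\alpha I}D^I_\alpha .
\end{equation}
Repeated ${\rm SO}(\cN)$ indices are summed only when a sum is written. The $\Delta_I$ commute with each other, and
\begin{equation}\label{N1}
D^I_\alpha D^I_\beta=\ri\pa_{\alpha\beta}+\ri\varepsilon_{\alpha\beta}\Delta_I,\qquad
\Delta_ID^I_\alpha=\pa_{\alpha\beta}D^{\beta I},\qquad \Delta_I^2=\Box .
\end{equation}
We count $D^I_\alpha$ as an operator of order $1/2$.

We consider three series of real multiplets. Each is specified by a Bianchi identity $BW=0$ and the transposed gauge transformation $\delta H=G\zeta$.

\medskip\noindent(a) \emph{Symmetric spinors of rank $n\ge1$:}
\begin{equation}
D^{\beta I}W_{\beta\alpha(n-1)}=0,\qquad
\delta H_{\alpha(n)}=\ri^n\sum_I D^I_{(\alpha_1}\zeta^I_{\alpha_2\dots\alpha_n)} .
\end{equation}
(b) \emph{Scalars}, with $\zeta^{IJ}$ symmetric and traceless:
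\begin{equation}
D^{\alpha I}D^J_\alpha W=(\Delta_I-\Delta_J)W=0\quad(I\ne J),\qquad
\delta H=\ri\sum_{I,J}D^{\alpha I}D^J_\alpha\zeta^{IJ}.
\end{equation}
(c) \emph{Antisymmetric ${\rm SO}(\cN)$ tensors of rank $1\le k\le\cN-1$:}
\begin{equation}\label{Bc}
D^I_\alpha W^{J_1\dots J_k}=\psi_\alpha^{IJ_1\dots J_k}+k\,\delta^{I[J_1}\chi_\alpha^{J_2\dots J_k]},\qquad
\delta H^{J_1\dots J_k}=\sum_I D^{\alpha I}\zeta_\alpha^{I|J_1\dots J_k}.
\end{equation}
The first equation in \eqref{Bc} is required to hold for some totally antisymmetric $\psi$ and $\chi$. The parameter $\zeta$ is antisymmetric in the $J$'s, traceless, and has no totally antisymmetric part. Hodge duality identifies the ranks $k$ and $\cN-k$. We set $n=0$ in cases (b) and (c).

Introduce a commuting symbol $s$ with $s^2=\Box$, and write $[u+vs]_s:=v$ for operators $u,v$ that do not contain $s$. In cases (a) and (b) we define the field strength $W=CH$ by
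\begin{equation}\label{Wab}
W_{\alpha(n)}=\Big[\prod_{I=1}^{\cN}(s+\Delta_I)\prod_{j=1}^n\big(\pa_{\alpha_j}{}^{\beta_j}+s\,\delta_{\alpha_j}^{\beta_j}\big)\Big]_s H_{\beta(n)} .
\end{equation}

In case (c), label the components by $k$-element subsets $K,L$ of $\{1,\dots,\cN\}$. Order a given pair as $K=(I_1\dots I_r\,P_1\dots P_{k-r})$ and $L=(J_1\dots J_r\,P_1\dots P_{k-r})$, where the $P$'s are the common elements. Put
\begin{subequations}\label{Wc}
\begin{gather}
E^{IJ}:=\ri\big(s\,D^{\alpha I}D^J_\alpha+\pa^{\alpha\beta}D^I_\alpha D^J_\beta\big),\qquad I\ne J,\\
\Omega^{KL}:=\prod_{j=1}^rE^{I_jJ_j}\prod_{P\in K\cap L}(s-\Delta_P)\prod_{P\notin K\cup L}(s+\Delta_P),
\end{gather}
extend $\Omega^{KL}$ to other orderings by antisymmetry, and define
\begin{equation}
W^K=\sum_L\big[\Omega^{KL}\big]_s\,H^L .
\end{equation}
\end{subequations}
In all cases $C$ is a real differential operator of order $n+\cN-1$.

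\begin{theorem}\label{T1}
In each of the cases {\rm(a)}, {\rm(b)} and {\rm(c)}, consider smooth superfields over a convex open subset of Minkowski space.
\begin{enumerate}
\item[\rm(i)] $W=CH$ is gauge invariant and obeys $BW=0$.
\item[\rm(ii)] Every solution of $BW=0$ has the form $W=CH$.
\item[\rm(iii)] If $CH=0$, then $H=G\zeta$.
\item[\rm(iv)] Every gauge-invariant expression that is linear in $H$ and polynomial in the $D$'s is obtained by applying such a polynomial to $CH$.
\item[\rm(v)] If $H$ is primary of dimension $2-\cN-n/2$, then $W$ is primary of dimension $1+n/2$. The operators $B$ and $G$ are superconformal for these dimensions.
\end{enumerate}
\end{theorem}

Let $H\cdot W$ denote $\ri^nH^{\alpha(n)}W_{\alpha(n)}$ or $\sum_KH^KW^K$. Under integration by parts, $\Delta_I$ and $\pa_\alpha{}^\beta$ are symmetric, and $E^{IJ}$ turns into $E^{JI}$. Hence $C$ is symmetric, and
\begin{equation}\label{CS}
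S_{\rm CS}[H]=\tfrac12\int\rd^{3|2\cN}z\;H\cdot CH
\end{equation}
is a gauge-invariant superconformal action with equation of motion $W=0$.

For $\cN=1,2$, eq.~\eqref{Wab} reproduces the tensors of \cite{K16,KO} up to normalisation. By (iv), it also agrees with those of \cite{BHHK}. It has the equivalent form
\begin{equation}\label{prod}
W_{\alpha(n)}=\frac1{(m-1)!}\prod_{j=1}^{m-1}\big(\bF_0-(m-2j)s\big)H_{\alpha(n)},\qquad m:=n+\cN .
\end{equation}
Here $\bF_0=x_1+\dots+x_m$, and the $x_i$ are the $\Delta_I$ together with the $n$ matrices $\pa_\alpha{}^\beta$ acting on the individual spinor indices. To verify \eqref{prod}, note that the $x_i$ commute and obey $x_i^2=s^2$, so it suffices to compare the two sides at $x_i=\pm s$. Both vanish unless all the signs agree, and then both equal $(\pm2s)^{m-1}$.

The choice $k=2$ in case (c) describes the Abelian vector multiplet. The choice $k=4$ describes linearised conformal supergravity with $\cN\ge5$ \cite{BKNT1}. Thus \eqref{Wc} solves the constraint on $W^{IJKL}$ in terms of an unconstrained prepotential, and \eqref{CS} is a full superspace action for it. The nonlinear $\cN=5,6$ actions are known in a different, superform, description \cite{BKNT2,KNT}. For $\cN\ge7$ we make no claim about a nonlinear completion.

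For example, at $\cN=5$ the Hodge dual of $W^{IJKL}$ is a vector, and
\begin{align}
W^I={}&\big\{\Box^2+\Box e_2+e_4-\Delta_I(\Box e_1+e_3)\big\}H^I\nonumber\\
&+\ri\sum_{J\ne I}\big\{D^{\alpha I}D^J_\alpha(\Box e_1+e_3)+\pa^{\alpha\beta}D^I_\alpha D^J_\beta(\Box+e_2)\big\}H^J .
\end{align}
The $e_j$ are the elementary symmetric polynomials in the $\Delta_P$, with $P\ne I$ in the first line and $P\ne I,J$ in the second.

The case $\cN=2k$ is special. Since $E^{IJ}(-s)=-E^{JI}(s)$, we have
\begin{equation}
\Omega^{KL}(-s)=(-1)^{\cN}\epsilon_K\epsilon_L\,\Omega^{K^cL^c}(s),
\end{equation}
where $K^c$ is the complement of $K$ and $\epsilon_K$ is the sign of the permutation $(K,K^c)$. For $\cN=2k$ it follows that $C$ anticommutes with the Hodge star. Therefore the self-dual super-Cotton tensor of $\cN=8$ conformal supergravity has an \emph{anti-self-dual} prepotential. The action \eqref{CS} pairs the two dualities and vanishes on either one alone. This agrees with the known difficulty in finding an off-shell action for that multiplet \cite{GGHN}.

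We turn to the duality. Let $\varphi$ be a nowhere vanishing background compensator of dimension $1/2$, and consider the superconformal model
\begin{equation}\label{model}
S[H]=\int\rd^{3|2\cN}z\,\cL(CH),\qquad \cL(W)=\varphi^{6-2\cN}\,\ell\Big(\frac{W}{\varphi^{n+2}}\Big).
\end{equation}
Here $\ell$ is a Lorentz and ${\rm SO}(\cN)$ invariant function whose gradient $\ell'$ is an invertible map. Varying $\Psi$ in \eqref{first} gives $B\cW=0$. By (ii) this means $\cW=CH$, and we recover \eqref{model}. Eliminating $\cW$ instead gives
\begin{equation}\label{dual}
S_{\rm D}[\Psi]=\int\rd^{3|2\cN}z\;\varphi^{6-2\cN}\,\ell_{\rm D}\big(\varphi^{2\cN+n-4}\,G\Psi\big),
\end{equation}
where $\ell_{\rm D}(y)=\ell(x)-y\cdot x$ at $y=\ell'(x)$.

The relation
\begin{equation}\label{map}
G\Psi=\cL'(CH)
\end{equation}
is a bijection between the solutions of \eqref{model} modulo gauge transformations and the solutions of \eqref{dual} modulo $\ker G$. Indeed, consider the system
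\begin{equation}
B\cW=0,\qquad C\cL'(\cW)=0 .
\end{equation}
By (ii), the first equation is solved by $\cW=CH$, and by (iii) this $H$ is unique up to gauge transformations. The second equation is then the equation of motion of \eqref{model}. Alternatively, by (iii), the second equation is solved by $\cL'(\cW)=G\Psi$. The first is then the equation of motion of \eqref{dual}.

The dual Lagrangian involves one spinor derivative of $\Psi$, or two in case (b), for all $n$ and $\cN$. For $\cN>2$ the Grassmann integral can still produce higher derivatives in components. For $\cN\le2$, series (a) gives the dualities of \cite{K16}. For $\cN=2$, case (b) is the linear-chiral duality, and case (c) with $k=1$ is the complex linear-chiral duality \cite{GS}.

By (v), the operators $B$, $C$ and $G$ carry over to any conformally flat superspace by super-Weyl rescaling. Equivalently, following \cite{KP19}, one replaces the flat derivatives with those of conformal superspace \cite{BKNT1}, which obey the same algebra on such a background. Statements (i)--(iii) and the duality then hold in a neighbourhood of every point.

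\section{General solution of the constraints}

We now prove Theorem \ref{T1}. We work over $\mathbb C$ and take real parts at the end. Let $R=\mathbb C[\pa_{\alpha\beta}]$, and let $A$ be the algebra generated by the $D^I_\alpha$. It is a free $R$-module, with a basis formed by the products $u_1\cdots u_{\cN}$, where $u_I\in\{1,D^I_1,D^I_2,\Delta_I\}$.

Let $a$ label the independent components of $W$. Denote by $\mathfrak M$ the left $A$-module with generators $w_a$ and relations $\sum_aB_{\rho a}w_a=0$. It consists of the derivatives of $W$ modulo the Bianchi identity. We will show that $\mathfrak M$ is isomorphic to the module of gauge-invariant derivatives of $H$.

\subsection{Oscillator realisation}

We use the standard oscillator construction for $\mathfrak{osp}(\cN|4)$, see \cite{GW}. Related variables are used for supercurrent correlators in \cite{Bala}. Take commuting spinors $\lambda_\alpha,\mu_\alpha$ and Grassmann variables $\eta^I$, with $\bar\eta^I=\pa/\pa\eta^I$. The algebra $A$ and the symbol $s$ are represented by
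\begin{equation}\label{osc}
D^I_\alpha=(1+\ri)(\lambda_\alpha\eta^I+\mu_\alpha\bar\eta^I),\qquad
\pa_{\alpha\beta}=\lambda_\alpha\mu_\beta+\mu_\alpha\lambda_\beta,\qquad s=\mu^\alpha\lambda_\alpha .
\end{equation}
Direct substitution gives $s^2=\Box$ and
\begin{equation}\label{dict}
\begin{gathered}
\pa_\alpha{}^\beta+s\delta_\alpha^\beta=2\lambda_\alpha\mu^\beta,\qquad E^{IJ}=4s^2\eta^I\bar\eta^J,\\
s+\Delta_I=2s\,\bar\eta^I\eta^I,\qquad s-\Delta_I=2s\,\eta^I\bar\eta^I .
\end{gathered}
\end{equation}

Let $V_j$ be the span of the monomials in $\lambda,\mu$ with $\deg_\lambda-\deg_\mu=j$. Then $V_0=R\oplus Rs$, the two summands being even and odd under $\lambda\leftrightarrow\mu$. For every integer $c$, the space
\begin{equation}
\cO_c=\bigoplus_{L\subset\{1,\dots,\cN\}}V_{c+|L|}\,\eta^L
\end{equation}
is an $A$-module. In cases (a) and (b), take $c=n$ and map $w_{\alpha(n)}\mapsto\lambda_{\alpha_1}\cdots\lambda_{\alpha_n}$. In case (c), take $c=-k$ and map $w^K\mapsto\eta^K$. By \eqref{osc}, these images obey the Bianchi identities.

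\begin{lemma}\label{L1}
The resulting map $\mathfrak M\to\cO_c$ is an isomorphism.
\end{lemma}

\begin{proof}
We first describe $V_j$ for $j\ge1$. Since $s\lambda_\alpha=\pa_\alpha{}^\beta\lambda_\beta$, it is generated over $R$ by $v_{\alpha(j)}=\lambda_{\alpha_1}\cdots\lambda_{\alpha_j}$. For $j\ge2$ these generators obey the conservation law $\pa^{\beta\gamma}v_{\beta\gamma\alpha(j-2)}=0$.

There are no further relations. Indeed, if the free generators are written as monomials in an auxiliary spinor $y$, the conservation laws generate the multiples of $\pa^{\beta\gamma}y_\beta y_\gamma$. In degree $d$ in $\pa$, the quotient has dimension
\[
\binom{d+2}{2}(j+1)-\binom{d+1}{2}(j-1)=(d+1)(d+j+1).
\]
This is the number of monomials of degree $d+j$ in $\lambda$ and $d$ in $\mu$.

Let $\cN=1$. In case (b) there is no constraint, and $1,\Delta,D_\alpha$ map to an $R$-basis of $V_0\oplus V_1\eta$. In case (a), the constraint and \eqref{N1} give
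\begin{equation}\label{Dw}
\Delta w_{\alpha(n)}=\pa_{\alpha_1}{}^\beta w_{\beta\alpha_2\dots\alpha_n}.
\end{equation}
So $\mathfrak M$ is generated over $R$ by $w_{\alpha(n)}$ and the symmetric spinor $D_{\alpha_1}w_{\alpha_2\dots\alpha_{n+1}}$. For $n\ge2$ the first is conserved, because the left side of \eqref{Dw} is symmetric. The second is conserved, because $\pa^{\beta\gamma}D_\beta w_{\gamma\dots}\propto\Delta D^\gamma w_{\gamma\dots}=0$. We obtain a surjection $V_n\oplus V_{n+1}\to\mathfrak M$ whose composition with $\mathfrak M\to\cO_n$ is bijective. Both maps are therefore isomorphisms.

Let $\cN\ge2$, and let primes refer to the indices $I<\cN$. As an $A'$-module, $\cO_c=\cO'_c\oplus\cO'_{c+1}\eta^{\cN}$. By induction and the argument just given, it suffices to find two families that generate $\mathfrak M$ over $A'$, obey the Bianchi identities for $\cN-1$, and map to nonzero multiples of the generators of the two summands.

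In case (a), take $w_{\alpha(n)}$ and $D^{\cN}_{\alpha_1}w_{\alpha_2\dots\alpha_{n+1}}$. The second is symmetric, and it obeys the constraint because $D^{\cN}$ anticommutes with $D^I$. The two families generate $\mathfrak M$ by \eqref{Dw}.

In case (b), take $w$ and $D^{\cN}_\alpha w$. The second is of type (a), since $D^{\alpha I}D^{\cN}_\alpha w=0$. They generate $\mathfrak M$, since $\Delta_{\cN}w=\Delta_1w$.

In case (c), the constraint consists of two statements. For distinct indices, $D^I_\alpha w^{J_1\dots J_k}$ is totally antisymmetric, and $D^I_\alpha w^{IJ_2\dots J_k}$ does not depend on $I$. Take as the two families the $w^K$ with $\cN\notin K$ and those with $\cN\in K$. The two statements trade $D^{\cN}$ acting on either family for some $D^I$, $I<\cN$, acting on the other. So these families generate $\mathfrak M$. They are of type (c) with ranks $k$ and $k-1$, apart from two edge cases.

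If $k=1$, we must show that $w^{\cN}$ is of type (b). For distinct indices, $D^{\alpha I}D^J_\alpha w^P$ is symmetric in $I,J$ and antisymmetric in $J,P$, so it vanishes. Also, for $I<\cN$,
\[
D^{\alpha I}D^I_\alpha w^{\cN}=-D^{\alpha I}D^{\cN}_\alpha w^I=-D^{\alpha\cN}D^I_\alpha w^I ,
\]
which does not depend on $I$.

If $k=\cN-1$, the component $w^{1\dots\cN-1}$ is of type (b) by Hodge duality. The exchange $\lambda\leftrightarrow\mu$, $\eta\leftrightarrow\bar\eta$ preserves $D^I_\alpha$. It identifies $\cO'_{1-\cN}$ with $\cO'_0$ and $\eta^1\cdots\eta^{\cN-1}$ with $1$, as required.
\end{proof}

From now on we identify $\mathfrak M$ with $\cO_c$.

\subsection{Gauge-invariant operators}

Let a tilde denote $\lambda\leftrightarrow\mu$. For $f=\sum f_L\eta^L$ and $g=\sum g_L\eta^L$ in $\mathfrak M$, put
\begin{equation}
(f,g)=\sum_Lf_L\,\tilde g_L\in V_0 .
\end{equation}
Let $u\mapsto u^{\rm t}$ be the linear map on $A$ that reverses products and sends $D^I_\alpha$ to $-D^I_\alpha$. Since $\eta^I$ and $\bar\eta^I$ are transposes of each other, $(uf,g)=(-1)^{|u|}(f,u^{\rm t}g)$, where $|u|$ is the Grassmann parity.

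\begin{lemma}\label{L2}
Every $R$-linear map $\mathfrak M\to R$ has the form $g\mapsto[(f,g)]_s$ for a unique $f\in\mathfrak M$.
\end{lemma}

\begin{proof}
It suffices to show that every $R$-linear $\phi:V_j\to R$ has the form $\phi(v)=[hv]_s$ for a unique $h\in V_{-j}$. By symmetry we may assume $j\ge0$.

The map $\hat\phi(v)=\phi(sv)+s\phi(v)$ is the unique $V_0$-linear map $V_j\to V_0$ with $[\hat\phi]_s=\phi$. Since $v\mu_1^j\in V_0$, linearity gives $\lambda_1^j\hat\phi(v)=v\,\hat\phi(\lambda_1^j)$ for all $v\in V_j$. Taking $v=\lambda_2^j$ shows that $\lambda_1^j$ divides $\hat\phi(\lambda_1^j)$. The quotient is the required $h$.
\end{proof}

For $u\in A$, let $\tau(u)\in R$ be the coefficient of the basis element $\Delta_1\cdots\Delta_{\cN}$. In the representation \eqref{osc},
\begin{equation}\label{str}
\tau(u)=(2s)^{-\cN}\,{\rm str}\,u ,
\end{equation}
where the supertrace is over the Grassmann algebra of the $\eta$'s. Hence $\tau(uv)=(-1)^{|v|}\tau(vu)$.

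For basis elements $u,v$, the quantity $\tau(uv)$ vanishes if their total order is less than $\cN$. If the total order equals $\cN$, it is the nondegenerate Berezin pairing. The matrix $\tau(uv)$ is thus block triangular and invertible over $R$. Consequently, any $R$-linear map $\phi$ from a right $A$-module to $R$ equals $\tau\circ\Phi$ for a unique $A$-linear map $\Phi$ to $A$. This map is defined by $\tau(\Phi(x)u)=\phi(xu)$.

The same invertibility allows us to define $\langle f,g\rangle\in A$ by
\begin{equation}\label{bra}
\tau\big(u\langle f,g\rangle\big)=[(uf,g)]_s\qquad\text{for all }u\in A .
\end{equation}
The properties of $\tau$ and of the pairing imply
\begin{equation}\label{lin}
\langle vf,g\rangle=v\langle f,g\rangle,\qquad \langle f,vg\rangle=\langle f,g\rangle\,v^{\rm t}.
\end{equation}

Regard $\mathfrak M$ as a right module by $g\cdot v=v^{\rm t}g$. Lemma \ref{L2} now says that every $A$-linear map from this right module to $A$ equals $\langle f,\cdot\,\rangle$ for a unique $f$. By Lemma \ref{L1}, such a map is the same as a row of operators $u_a$, the images of the $w_a$, that obeys $\sum_au_aB^{\rm t}_{\rho a}=0$.

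Write $H^a$ with indices dual to those of $W_a$. Up to the normalisation of the parameters, the gauge transformation is $\delta H^a=\sum_\rho B^{\rm t}_{\rho a}\zeta^\rho$. So the condition on $u_a$ says that $\sum_au_aH^a$ is gauge invariant. We conclude that
\begin{equation}\label{iso}
f\ \longmapsto\ \sum_a\langle f,w_a\rangle H^a
\end{equation}
is an isomorphism from $\mathfrak M$ onto the module of gauge-invariant derivatives of $H$.

It remains to compute the images of the generators. By \eqref{dict}, the operator $\Omega^{KL}$ is represented by $(2s)^{\cN}$ times the matrix unit $\eta^L\mapsto\eta^K$. Extend $\tau$ linearly in $s$. Then \eqref{str} gives $\tau(u\Omega^{KL})=(-1)^k(uw^K,w^L)$, and therefore
\begin{equation}
[\Omega^{KL}]_s=(-1)^k\langle w^K,w^L\rangle .
\end{equation}
Similarly, the product in \eqref{Wab} is represented by $(2s)^{\cN}2^n\prod_j\lambda_{\alpha_j}\mu^{\beta_j}$ times the projector onto $\eta$-independent elements. So the operator in \eqref{Wab} is $2^n\langle w_{\alpha(n)},w^{\beta(n)}\rangle$.

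In every case, $C_{aa'}$ is a nonzero constant times $\langle w_a,w_{a'}\rangle$. Statement (i) follows from \eqref{lin}, and (iv) follows from the surjectivity of \eqref{iso}. Moreover, $C$ is Lorentz and ${\rm O}(\cN)$ covariant, since $\tau$ and the pairing are invariant.

\subsection{Local solvability and superconformal invariance}

That \eqref{iso} is an isomorphism means that, for rows with entries in $A$,
\begin{equation}\label{rows}
uC=0\iff u=u'B,\qquad\qquad uG=0\iff u=u'C .
\end{equation}
These relations say that a sequence of free left $A$-modules is exact.

We now use the Ehrenpreis--Malgrange theorem \cite{Hormander}. On a convex open set $U$, a constant-coefficient system $Pf=g$ with smooth $g$ has a smooth solution, provided $Qg=0$ for every constant-coefficient row $Q$ with $QP=0$. Equivalently, ${\rm Hom}_R(\,\cdot\,,C^\infty(U))$ preserves exact sequences of finitely generated $R$-modules.

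A superfield $\Phi$ over $U$ is the same as the $R$-linear map $A\to C^\infty(U)$ given by $u\mapsto(u\Phi)|_{\theta=0}$. Applying ${\rm Hom}_R(\,\cdot\,,C^\infty(U))$ to \eqref{rows} therefore gives $\ker B={\rm im}\,C$ and $\ker C={\rm im}\,G$ on superfields. This proves (ii) and (iii).

For (v), introduce the operators
\begin{equation}
\mathsf S^{\alpha I}=\bar\eta^I\frac{\pa}{\pa\lambda_\alpha}+\eta^I\frac{\pa}{\pa\mu_\alpha}.
\end{equation}
Together with the $D^I_\alpha$, they generate the oscillator representation of $\mathfrak{osp}(\cN|4)$ on $\cO_c$. In particular,
\begin{equation}
\frac{\{D^I_\alpha,\mathsf S^{\beta J}\}}{1+\ri}=\delta^{IJ}\Big(\lambda_\alpha\frac{\pa}{\pa\lambda_\beta}+\mu_\alpha\frac{\pa}{\pa\mu_\beta}+\delta^\beta_\alpha\Big)+\delta_\alpha^\beta\big(\eta^J\bar\eta^I-\eta^I\bar\eta^J\big),
\end{equation}
so the dilatation generator is $1+\frac12(\deg_\lambda+\deg_\mu)$. The $w_a$ are annihilated by $\mathsf S$ and have dimension $1+n/2$.

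Hence $\cO_c$ is a quotient of the module of descendants of a primary superfield $W$ of that dimension. By Lemma \ref{L1}, the components of $BW$ span the lowest-dimension part of the kernel. Since $\mathsf S$ lowers the dimension, they are primary, and $B$ is superconformal.

The integral $\int\rd^{3|2\cN}z\,H\cdot W$ is invariant when the two dimensions add up to $3-\cN$. So the transpose $G$ is superconformal when $H$ has dimension $2-\cN-n/2$. The gauge-invariant descendants of $H$ then form a superconformal submodule. By (iv), its lowest-dimension part is spanned by the components of $CH$, which are therefore primary. This completes the proof of Theorem \ref{T1}.

\section{$(p,q)$ AdS duality}

The $(p,q)$ AdS superspaces, with $p+q=\cN$, were introduced in \cite{KLT}. We consider those with vanishing background super-Cotton tensor, which are shown there to be conformally flat. The duality of section 2 thus applies to them, with $\varphi$ constant if only AdS supersymmetry is required. To make it explicit in cases (a) and (b), we express $W$ through the AdS covariant derivatives.

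The only dimension-one torsion is $\cS\sigma_I\delta^{IJ}$, where $\sigma_I=+1$ for $p$ indices and $\sigma_I=-1$ for the other $q$. Let $M_{\alpha\beta}$ be the Lorentz generators, with $M_{\alpha\beta}\psi_\gamma=\varepsilon_{\gamma(\alpha}\psi_{\beta)}$, and put $\cJ^\pm_{\alpha\beta}=\cD_{\alpha\beta}\mp2\cS M_{\alpha\beta}$. The algebra of \cite{KLT} splits into two commuting blocks. For indices with $\sigma=+1$ it reads
\begin{subequations}\label{alg}
\begin{align}
\{\cD^I_\alpha,\cD^J_\beta\}&=2\ri\delta^{IJ}\cJ^+_{\alpha\beta}-4\ri\cS\varepsilon_{\alpha\beta}N^{IJ},\\
[\cJ^+_{\alpha\beta},\cD^I_\gamma]&=-4\cS\varepsilon_{\gamma(\alpha}\cD^I_{\beta)},\qquad
[N^{IJ},\cD^P_\alpha]=\delta^{IP}\cD^J_\alpha-\delta^{JP}\cD^I_\alpha .
\end{align}
\end{subequations}
The other block is obtained by $\cS\to-\cS$ and $\cJ^+\to\cJ^-$.

In this section $\Delta_I=-\frac{\ri}{2}\cD^{\alpha I}\cD^I_\alpha$. We define
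\begin{subequations}\label{FQ}
\begin{align}
\bF&=\cD^{\alpha\beta}M_{\alpha\beta}+\sum_I\Delta_I+(p-q)(\cN-2)\cS,\\
\bQ&=\cD^a\cD_a-2\cS^2M^{\alpha\beta}M_{\alpha\beta}+2\cS\sum_I\sigma_I\Delta_I+2\cS^2\big[(p-1)^2+(q-1)^2\big].
\end{align}
\end{subequations}
These operators commute, as shown below. Put $Z_r=\bF^2-r^2\bQ+r^4\cS^2$, and define polynomials $\cP_j$ by
\begin{equation}
\cP_{-1}=1,\qquad\cP_0=\bF,\qquad\cP_j=Z_j\,\cP_{j-2}\quad(j\ge1).
\end{equation}

\begin{theorem}\label{T2}
In every conformally flat $(p,q)$ AdS superspace, the super-Cotton tensor of rank $n\ge0$ is
\begin{equation}\label{WAdS}
W_{\alpha(n)}=\frac{1}{(m-1)!}\,\cP_{m-2}\,H_{\alpha(n)},\qquad m=n+p+q .
\end{equation}
If $H$ itself obeys the Bianchi identity, then
\begin{equation}\label{fact}
W_{\alpha(n)}=2^{m-1}\prod_{j=1}^{m-1}\Big(\frac{\bF}{m}-(m-2j)\cS\Big)H_{\alpha(n)} .
\end{equation}
\end{theorem}

For instance, conformal supergravity with $\cN\le4$ has $m=4$. For all these values of $\cN$ and all $(p,q)$, its linearised super-Cotton tensor is
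\begin{equation}
W=\tfrac16\,\bF\,\big(\bF^2-4\bQ+16\cS^2\big)H .
\end{equation}
For $\cN=1$, eq.~\eqref{WAdS} is another form of the tensor found in \cite{KP21}. The polynomials $\cP_j$ occur without supersymmetry in \cite{HKP}, where $\bF$ and $\bQ$ reduce to Casimir operators. For $\cN>0$ the operators \eqref{FQ} are not the Casimir operators of the AdS superalgebra. They are chosen so that a spinor derivative removes one supersymmetry from them, in the following sense.

Let $T=T_+\cup T_-$ be a set of indices, split according to $\sigma_I$. Put $\Box_\pm=-\frac12\cJ^{\pm\alpha\beta}\cJ^\pm_{\alpha\beta}$ and
\begin{equation}
X^\pm_T=\Box_\pm\pm4\cS\sum_{I\in T_\pm}\Delta_I+4\cS^2\big(|T_\pm|-1\big)^2 .
\end{equation}
The operators $X^+_T$ and $X^-_T$ commute, since they belong to different blocks. Both commute with $M_{\alpha\beta}$ and with the $N^{IJ}$ for $I,J\in T$. Define $\bF_T=(X^+_T-X^-_T)/4\cS$ and $\bQ_T=(X^+_T+X^-_T)/2$, and let $\cP^T_j$ be the corresponding polynomials. When $T$ contains all the indices, we recover \eqref{FQ}. We call $\Phi$ a $T$-singlet if it is annihilated by the generators $N^{IJ}$ with $I,J\in T$.

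\begin{lemma}\label{L3}
If $\Phi$ is a $T$-singlet and $I\in T$, then $\cD^I_\alpha\cP^T_j\Phi=\cP_j^{T\setminus I}\cD^I_\alpha\Phi$.
\end{lemma}

\begin{proof}
By symmetry we may take $\sigma_I=+1$. From \eqref{alg} and $\Delta_I=\frac{\ri}{2}[\cD^I_1,\cD^I_2]$ one finds, for $J\ne I$ in the same block,
\begin{equation}
\begin{gathered}
\{\Delta_I,\cD^I_\alpha\}=2\cS\cD^I_\alpha,\qquad \Delta_I^2=\Box_++4\cS\Delta_I,\\
[\cD^I_\alpha,\Delta_J]=4\cS\cD^J_\alpha N^{IJ}-2\cS\cD^I_\alpha .
\end{gathered}
\end{equation}
The second relation follows by evaluating $\cD^I_1\cD^I_2\cD^I_2\cD^I_1$ in two ways. The first two relations give
\[
\cD^I_\alpha(\Box_++4\cS\Delta_I)=(2\cS-\Delta_I)^2\cD^I_\alpha=(\Box_++4\cS^2)\cD^I_\alpha .
\]
The third gives $\cD^I_\alpha\Delta_J\Phi=(\Delta_J-2\cS)\cD^I_\alpha\Phi$ for the other indices $J\in T_+$.

With $t=|T_+|$, the constants add up to $4\cS^2[1-2(t-1)+(t-1)^2]=4\cS^2(t-2)^2$. Thus $\cD^I_\alpha X^+_T\Phi=X^+_{T\setminus I}\cD^I_\alpha\Phi$. The operator $X^-_T=X^-_{T\setminus I}$ commutes with $\cD^I_\alpha$. Since $X^\pm_T\Phi$ is again a $T$-singlet, the relation extends to all polynomials in $X_T^\pm$.
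\end{proof}

\begin{lemma}\label{L4}
If $\Phi$ is a $T$-singlet and a symmetric spinor of rank $n$, then $\cP^T_{n+|T|}\Phi=0$.
\end{lemma}

\begin{proof}
We prove this as an identity for differential operators. That is, we work in the module freely generated from $\Phi$ by the $\cD_{\alpha\beta}$ and the $\cD^I_\alpha$ with $I\in T$, subject only to the algebra and the transformation law of $\Phi$.

For empty $T$ (compare \cite{HKP}), the claim concerns rank-$n$ fields on $({\rm SL}_2\times{\rm SL}_2)/{\rm SL}_2$. It suffices to test it on matrix elements of finite-dimensional representations, since these realise all finite jets at a point. In the representation of dimension $(x,y)$ we have $X^+=4\cS^2x^2$ and $X^-=4\cS^2y^2$. Hence
\[
\bF=\cS(x^2-y^2),\qquad Z_r=\cS^2\big[(x-y)^2-r^2\big]\big[(x+y)^2-r^2\big].
\]
By the Clebsch--Gordan rule, rank $n$ occurs only if $|x-y|\in\{n,n-2,\dots\}$. One factor of $\cP_n$ then vanishes.

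For nonempty $T$, choose $I\in T$. The superfield $\cD^I_\alpha\Phi$ is a $(T\setminus I)$-singlet with parts of rank $n\pm1$. Since $\cP_{j-2}$ divides $\cP_j$, induction and Lemma \ref{L3} give $\cD^I_\alpha\cP^T_{n+|T|}\Phi=0$. So $\cP^T_{n+|T|}\Phi$ is annihilated by $(\cD^I_1)^2=\ri\cJ^\pm_{11}$. This operator acts injectively on the module, because its leading symbol is $\ri\pa_{11}$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
For $m=1$ we have $W=H$, so let $m\ge2$. Denote the right side of \eqref{WAdS} by $\hat W$. Lemmas \ref{L3} and \ref{L4} give
\begin{equation}\label{off}
\cD^{\beta I}\hat W_{\beta\alpha(n-1)}=0\quad(n\ge1),\qquad\qquad
\cD^{\alpha I}\cD^J_\alpha\hat W=0\quad(n=0,\ I\ne J).
\end{equation}
Indeed, $\cD^{\beta I}H_{\beta\alpha(n-1)}$ has rank $n-1$ with $\cN-1$ indices remaining, and $\cD^{\alpha I}\cD^J_\alpha H$ has rank $0$ with $\cN-2$ remaining. In both cases the sum is $m-2$.

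The super-Cotton tensor $W$ also obeys \eqref{off}. On dimensional grounds, the curved form of $B$ has no torsion term in case (a). In case (b) its only torsion term is proportional to $\cS\sigma_I\delta^{IJ}$, which is diagonal.

Both $W$ and $\hat W$ are covariant under the isometry group, so they are polynomials in the covariant derivatives with constant coefficients, applied to $H$. By \eqref{prod}, they have the same leading symbol $C$. Suppose that $W-\hat W\ne0$, and let $C'$ be its leading symbol. This is a nonzero matrix over $A$ of order less than $m-1$.

For $n\ge1$, eq.~\eqref{off} gives $BC'=0$. For $n=0$ it gives $D^{\alpha I}D^J_\alpha C'=0$ for $I\ne J$. Then the identity
\[
\Delta_I\big(D^{\alpha I}D^J_\alpha\big)^2=-2\Box\,(\Delta_I-\Delta_J),
\]
which follows from \eqref{N1}, shows that $BC'=0$ in this case too. Applying the map $u\mapsto u^{\rm t}$ to a nonzero column of $C'$, we obtain a gauge-invariant operator of order less than $m-1$. This contradicts Theorem \ref{T1}(iv), and \eqref{WAdS} follows.

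Finally, let $H$ obey the Bianchi identity. By Theorem \ref{T1}(ii), locally $H=\cP_{m-2}H'$ for some $H'$. Lemma \ref{L4} then gives $Z_mH=\cP_mH'=0$. Eliminating $\bQ$ by means of this equation, we may replace each $Z_r$ with $(m^2-r^2)(\bF^2/m^2-r^2\cS^2)$. Substituting in \eqref{WAdS} gives \eqref{fact}.
\end{proof}

\end{document}
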